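\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{mdef}[mthm]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[The local character criterion]{An elementary proof of the character criterion for local Hilbert--Schmidt stability}
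\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournier-Facio, Gerasimova and Spaas proved that a countable amenable group is locally Hilbert--Schmidt stable exactly when each of its characters is a limit of finite-dimensional characters of marked groups converging to it. Their argument rests on Connes' theorem that injective von Neumann algebras are hyperfinite. We give a self-contained proof that uses only F{\o}lner sets, linear algebra, and the second and fourth moments of one explicit Gaussian matrix. No von Neumann algebras or ultraproducts appear. The same proof gives the criterion of Hadwin and Shulman for ordinary Hilbert--Schmidt stability.
\end{abstract}

\maketitle

\section{Introduction}

Must two matrices that nearly commute lie near a commuting pair? For the normalized Hilbert--Schmidt norm $\norm{\cdot}_2$ this question goes back to Rosenthal \cite{Ros}, and for unitaries the answer is yes \cite{Gle}. A commuting pair of unitaries is a representation of $\Z^2$, and the same question for other groups leads to the notion of \emph{HS-stability}. Hadwin and Shulman \cite[Theorem~4]{HS} showed that an amenable group is HS-stable precisely when all its characters are limits of normalized traces of finite-dimensional representations. This has become the standard source of amenable examples, see for instance \cite{ES,LV}.

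Following work of Bradford on permutations \cite{Bra}, Fournier-Facio, Gerasimova and Spaas \cite{FGS} introduced a local variant, in which each relation of the group only has to be restored eventually.

\begin{mdef}\label{def:stable}
Let $\Gamma$ be a countable group. A sequence of maps $\vphi_n:\Gamma\to\U(k_n)$ is an \emph{approximate homomorphism} if $\norm{\vphi_n(gh)-\vphi_n(g)\vphi_n(h)}_2\to0$ for all $g,h\in\Gamma$. It is a \emph{partial homomorphism} if, for each $g,h$, this quantity vanishes for all large $n$. Two sequences $\vphi_n,\psi_n:\Gamma\to\U(k_n)$ are \emph{close} if $\norm{\vphi_n(g)-\psi_n(g)}_2\to0$ for all $g$. The group $\Gamma$ is \emph{locally HS-stable} if each approximate homomorphism is close to a partial one.
\end{mdef}

The subject of this paper is their character criterion \cite[Theorem~4.9]{FGS}. We write $\tau$ for the normalized trace on matrices of any size.

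\begin{mthm}[Theorem~\ref{thm:char}]\label{intro:char}
Let $\Gamma$ be a countable amenable group and let $\pi:\bF\to\Gamma$ be an epimorphism from a free group. Then $\Gamma$ is locally HS-stable if and only if, for every character $\chi$ of $\Gamma$, there are marked groups $\pi_n:\bF\to\Lambda_n$ converging to $\Gamma$ and representations $\theta_n:\Lambda_n\to\U(k_n)$ with $\tau\circ\theta_n\circ\pi_n\to\chi\circ\pi$ pointwise on $\bF$.
\end{mthm}

Say that $(\vphi_n)_n$ \emph{has character $\chi$} if $\tau\circ\vphi_n\to\chi$ pointwise. The difficulty of Theorem~\ref{intro:char} lies in the following two known facts, from which it follows quickly.

\begin{mthm}\label{intro:facts}
Let $\Gamma$ be a countable amenable group.
\begin{enumerate}
\item \emph{(Proposition~\ref{prop:existence})} Every character of $\Gamma$ is the character of an approximate homomorphism.
\item \emph{(Proposition~\ref{prop:uniqueness})} If approximate homomorphisms $\vphi_n,\psi_n:\Gamma\to\U(k_n)$ have the same character, then $(\vphi_n)_n$ is close to $(u_n\psi_nu_n^*)_n$ for some $u_n\in\U(k_n)$.
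\end{enumerate}
\end{mthm}

In \cite{FGS} both facts are imported from operator algebras, in their ultraproduct form. The first is drawn from Connes' theorem that injectivity implies hyperfiniteness \cite{Con}. The second \cite[Proposition~4.8]{FGS} is a form of a theorem of Hadwin on approximate unitary equivalence, which depends on hyperfiniteness as well. The proof of Connes' theorem was shortened by Haagerup \cite{Haa85} and Popa \cite{Pop}, but it remains a substantial piece of von Neumann algebra theory. We know of no earlier proof of Theorem~\ref{intro:char} that avoids it.

We prove both facts directly. A F{\o}lner set and a character $\chi$ determine a positive finite-rank operator in the GNS representation of $\chi$. Let $d_i^2$ be its nonzero eigenvalues, and let $a_i\in\C\Gamma$ represent its eigenvectors. For a Gaussian matrix $X$, put
\begin{equation}\label{eq:T}
T=\sum_i d_i\,\vphi_n(a_i)\,X\,\psi_n(a_i)^*.
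\end{equation}
Then $T$ nearly intertwines $\vphi_n$ and $\psi_n$, and its second and fourth moments tend to $1$ and $2$, whatever the character and the F{\o}lner set. It follows that, after a conjugation, $\vphi_n$ and $\psi_n$ nearly agree on an almost invariant subspace occupying an eighth of the dimension. On its complement we face the same problem again. So the worst asymptotic error $\beta$ in Theorem~\ref{intro:facts}(2) satisfies $\beta\le\frac78\beta$, and must be zero. Beyond linear algebra, we take for granted only the F{\o}lner condition, the GNS construction, and the moments of a scalar Gaussian variable.

Several ingredients have a history. Lemma~\ref{lem:PS} consists of the Powers--St{\o}rmer inequality \cite{PS} and Connes' trick of integrating over spectral projections \cite{Con}; for finite-rank operators each takes a few lines, which we include. Almost invariant density operators are central to Bekka's amenable representations \cite{Bek}, and our proof of Theorem~\ref{intro:facts}(1) specializes a standard argument on amenable traces \cite[Section~6.2]{BO}.

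The closest precedent for our proof of Theorem~\ref{intro:facts}(2) is Haagerup's work on almost unitary equivalence in von Neumann algebras \cite{Haa85,Haa89}. From it we take the idea of forming a random combination of approximate intertwiners, controlling its fourth moment, and cutting it down spectrally. For the regular character, Burton, Chaudkhari, Juschenko and Muliarchyk \cite{BCJM} avoid Connes' theorem in showing that hyperlinear approximations come from sofic ones. They too split off a fixed proportion of the space at a time, using concentration of measure and two nested recursions. They obtain effective bounds, which we do not pursue. Our contribution is the intertwiner \eqref{eq:T}, which treats all characters at once with no reduction to extremal ones, and the resulting finite-dimensional proof. The final passage from Theorem~\ref{intro:facts} to Theorem~\ref{intro:char} follows \cite{HS,FGS}, and is also given in full.

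\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and proves two lemmas of linear algebra. We prove Theorem~\ref{intro:facts} in Section~\ref{sec:amenable}, and deduce Theorem~\ref{intro:char} in Section~\ref{sec:criterion}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Gamma=\{g_1,g_2,\dots\}$ is a countable group and $S_m=\{g_1,\dots,g_m\}$. For finite-rank operators on a separable Hilbert space, $\Tr$, $\norm{\cdot}_{\HS}$ and $\norm{\cdot}_1$ denote the \emph{unnormalized} trace, Hilbert--Schmidt norm and trace norm. Thus $\norm{x}_2^2=\tau(x^*x)=\norm{x}_{\HS}^2/k$ for $x\in\bM_k$. We write $[x,y]=xy-yx$.

If for each $m$ some statement holds for all large $n$, then there is a sequence $m(n)\to\infty$ such that it holds with $m=m(n)$ for all large $n$. We refer to this as \emph{letting $m$ grow slowly}.

\subsection{Characters and marked groups}

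A \emph{character} is a positive definite function $\chi:\Gamma\to\C$ with $\chi(e)=1$ and $\chi(gh)=\chi(hg)$. We extend characters and approximate homomorphisms linearly to $\C\Gamma$. An approximate homomorphism satisfies $\norm{\vphi_n(e)-1}_2\to0$ and $\norm{\vphi_n(g^{-1})-\vphi_n(g)^*}_2\to0$. For fixed $a,b\in\C\Gamma$ we therefore have
\begin{equation}\label{eq:linear}
\norm{\vphi_n(ab)-\vphi_n(a)\vphi_n(b)}_2\to0,\qquad \norm{\vphi_n(a^*)-\vphi_n(a)^*}_2\to0,
\end{equation}
and the matrices $\vphi_n(a)$ are bounded in operator norm. In particular, any pointwise limit of $\tau\circ\vphi_n$ is a character. Since $\Gamma$ is countable, every approximate homomorphism has a subsequence which has a character.

A \emph{marked group} is an epimorphism from a fixed free group $\bF$. Marked groups $\pi_n:\bF\to\Lambda_n$ \emph{converge} to $\pi:\bF\to\Gamma$ if, for each $w\in\bF$, the conditions $\pi_n(w)=e$ and $\pi(w)=e$ are equivalent for all large $n$.

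\subsection{Almost invariant projections}

The first lemma produces almost invariant projections, and the second lets us restrict to them.

\begin{lemma}[Powers--St{\o}rmer, Connes]\label{lem:PS}
Let $A\ge0$ have finite rank, let $u$ be unitary, and let $p_t$ be the spectral projection of $A^2$ for $(t,\infty)$. Then
\[
\norm{[u,A]}_{\HS}^2\le\norm{[u,A^2]}_1,\qquad
\int_0^\infty\norm{[u,p_t]}_{\HS}^2\,dt\le2\norm{A}_{\HS}\norm{[u,A]}_{\HS}.
\]
\end{lemma}

\begin{proof}
Let $B=uAu^*$, and let $(e_i)$ be an orthonormal eigenbasis of $A-B$, with eigenvalues $\mu_i$. Since $A^2-B^2=A(A-B)+(A-B)B$ and $A,B\ge0$,
\[
\abs{\langle(A^2-B^2)e_i,e_i\rangle}=\abs{\mu_i}\,\langle(A+B)e_i,e_i\rangle\ge\mu_i^2.
\]
Summing over $i$ gives the first inequality. In an orthonormal eigenbasis of $A$, with eigenvalues $d_i$, the integral equals $\sum_{i,j}\abs{d_i^2-d_j^2}\abs{u_{ij}}^2$. By Cauchy--Schwarz this is at most $\norm{uA+Au}_{\HS}\norm{uA-Au}_{\HS}$, which gives the second.
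\end{proof}

Operators on the range of a projection will be extended by zero on its kernel.

\begin{lemma}\label{lem:compress}
Let $\rho_n:\Gamma\to\U(H_n)$ be maps, and let $p_n$ be projections on $H_n$ of finite rank $r_n\ge1$. Suppose that for all $g,h\in\Gamma$,
\[
\norm{\rho_n(gh)-\rho_n(g)\rho_n(h)}_{\HS}=o(\sqrt{r_n}),\qquad \norm{[\rho_n(g),p_n]}_{\HS}=o(\sqrt{r_n}).
\]
Then there is an approximate homomorphism $\rho_n':\Gamma\to\U(p_nH_n)\cong\U(r_n)$ such that $\norm{\rho_n(g)p_n-\rho_n'(g)}_{\HS}=o(\sqrt{r_n})$ for all $g$.
\end{lemma}

\begin{proof}
Write $u=\rho_n(g)$ and $p=p_n$. Choose a polar decomposition $pup=v\abs{pup}$ with $v$ unitary on $pH_n$, and set $\rho_n'(g)=v$. As $0\le\abs{pup}\le p$,
\[
\norm{up-v}_{\HS}^2=2\Tr(p-\abs{pup})\le2\Tr(p-\abs{pup}^2)=\norm{[u,p]}_{\HS}^2.
\]
Hence, up to errors of size $o(\sqrt{r_n})$ in $\norm{\cdot}_{\HS}$,
\[
\rho_n'(g)\rho_n'(h)\approx\rho_n(g)\rho_n'(h)\approx\rho_n(g)\rho_n(h)p_n\approx\rho_n(gh)p_n\approx\rho_n'(gh).\qedhere
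\]
\end{proof}

\section{Approximate homomorphisms of amenable groups}\label{sec:amenable}

From now on $\Gamma$ is amenable. That is, there are nonempty finite sets $F\subset\Gamma$ for which $\delta_F(g)\coloneqq\abs{gF\triangle F}/\abs{F}$ is as small as we like on any given finite set of elements $g$.

\subsection{Existence}

Let $\chi$ be a character and let $(\sigma,H,\xi)$ be its GNS representation, so that $\chi(g)=\langle\sigma(g)\xi,\xi\rangle$. Let $D_F$ be the average, over $f\in F$, of the rank-one projections onto $\C\sigma(f)\xi$. Since $\chi(f^{-1}gf)=\chi(g)$ and $\sigma(g)D_F\sigma(g)^*=D_{gF}$, we have
\begin{equation}\label{eq:D}
\Tr(\sigma(g)D_F)=\chi(g),\qquad
\norm{[\sigma(g),D_F^{1/2}]}_{\HS}^2\le\norm{D_{gF}-D_F}_1\le\delta_F(g)
\end{equation}
for all $g\in\Gamma$, where the first inequality comes from Lemma~\ref{lem:PS}.

\begin{proposition}[Theorem~\ref{intro:facts}(1)]\label{prop:existence}
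Every character $\chi$ of $\Gamma$ is the character of an approximate homomorphism.
\end{proposition}

\begin{proof}
Fix $n$, and choose $F$ with $\delta_F<1/n^2$ on $S_n$. Let $p_t$ be the spectral projection of $D_F$ for $(t,\infty)$. It is a step function of $t$, and $\int_0^1p_t\,dt=D_F$. On $H^{\oplus N}$ consider $\rho=\sigma^{\oplus N}$ and the projection $p=\bigoplus_{j=1}^Np_{j/N}$, of finite rank $r$. As $N\to\infty$, convergence of Riemann sums, \eqref{eq:D} and Lemma~\ref{lem:PS} give
\[
\frac{\Tr(\rho(g)p)}{N}\to\chi(g),\qquad
\frac{\norm{[\rho(g),p]}_{\HS}^2}{N}\to\int_0^1\norm{[\sigma(g),p_t]}_{\HS}^2\,dt\le2\sqrt{\delta_F(g)}.
\]
Taking $g=e$ shows that $r/N\to1$. A large $N$ thus yields a representation $\rho_n$ and a projection $q_n$ of rank $r_n\ge1$ such that, for $g\in S_n$,
\[
\abs{\Tr(\rho_n(g)q_n)/r_n-\chi(g)}<1/n,\qquad\norm{[\rho_n(g),q_n]}_{\HS}^2<2r_n/n.
\]
Lemma~\ref{lem:compress} provides an approximate homomorphism $(\rho_n')_n$. It has character $\chi$, because $\Tr(\rho_n(g)q_n-\rho_n'(g))=o(r_n)$ by Cauchy--Schwarz.
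\end{proof}

\subsection{A random intertwiner}

In this subsection $\vphi_n,\psi_n:\Gamma\to\U(k_n)$ are approximate homomorphisms with the same character $\chi$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:intertwiner}
There are $T_n\in\bM_{k_n}$ such that $\norm{\vphi_n(g)T_n-T_n\psi_n(g)}_2\to0$ for all $g\in\Gamma$, and $\tau\big(4T_nT_n^*-(T_nT_n^*)^2\big)\ge1$ for all large $n$.
\end{lemma}

\begin{proof}
Fix $m$, and choose $F$ with $\sum_{g\in S_m}\delta_F(g)<1/m$. The range of $D_F$ is spanned by $\sigma(F)\xi$. It therefore has an orthonormal basis of eigenvectors of the form $\sigma(a_i)\xi$ with $a_i\in\C\Gamma$. Write the eigenvalues as $d_i^2$, with $d_i>0$. The matrix coefficients of $\sigma(g)$ between these vectors are $\chi(a_i^*ga_j)$. So $(\chi(a_i^*a_j))_{i,j}$ is the identity matrix, and \eqref{eq:D} reads
\begin{equation}\label{eq:coefficients}
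\sum_id_i^2\,\chi(a_i^*ga_i)=\chi(g),\qquad
2-2\sum_{i,j}d_id_j\abs{\chi(a_i^*ga_j)}^2\le\delta_F(g).
\end{equation}
Put $b=\sum_id_i^2a_ia_i^*$. The first identity says that $\chi(gb)=\chi(g)$ for all $g$. By linearity, $\chi(b^2)=\chi(b)=1$.

Let $X$ be a $k_n\times k_n$ matrix with entries $z_\alpha/\sqrt{k_n}$, where the $z_\alpha$ are independent standard complex Gaussians. Then $\E[XyX^*]=\E[X^*yX]=\tau(y)1$ for all $y\in\bM_{k_n}$. Define
\[
T=\sum_id_i\,\vphi_n(a_i)\,X\,\psi_n(a_i)^*.
\]
We compute three expectations as $n\to\infty$, with $F$ fixed, using \eqref{eq:linear} throughout. First,
\[
\E[TT^*]=\sum_{i,j}d_id_j\,\tau\big(\psi_n(a_i)^*\psi_n(a_j)\big)\,\vphi_n(a_i)\vphi_n(a_j)^*=\vphi_n(b)+o(1)
\]
in $\norm{\cdot}_2$, and symmetrically $\E[T^*T]=\psi_n(b)+o(1)$. In particular,
\begin{equation}\label{eq:second}
\E\,\tau(TT^*)\to\chi(b)=1.
\end{equation}
Second, $T$ is linear in the $z_\alpha$, and $\E[z_\alpha\bar z_\beta z_\gamma\bar z_\eta]=\delta_{\alpha\beta}\delta_{\gamma\eta}+\delta_{\alpha\eta}\delta_{\gamma\beta}$. Expanding, and using cyclicity of the trace for the second pairing, we get
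\begin{equation}\label{eq:fourth}
\E\,\tau(TT^*TT^*)=\tau\big(\E[TT^*]^2\big)+\tau\big(\E[T^*T]^2\big)\to2\chi(b^2)=2.
\end{equation}
Third, for $g\in\Gamma$, the expectation of $\tau(T^*\vphi_n(g)T\psi_n(g)^*)$ equals
\[
\sum_{i,j}d_id_j\,\tau\big(\vphi_n(a_i)^*\vphi_n(g)\vphi_n(a_j)\big)\,\tau\big(\psi_n(a_j)^*\psi_n(g)^*\psi_n(a_i)\big),
\]
which tends to $\sum_{i,j}d_id_j\abs{\chi(a_i^*ga_j)}^2$. By \eqref{eq:coefficients} and \eqref{eq:second}, this gives
\begin{equation}\label{eq:defect}
\lim_n\E\,\norm{\vphi_n(g)T-T\psi_n(g)}_2^2\le\delta_F(g).
\end{equation}

By \eqref{eq:second}--\eqref{eq:defect}, the expectation of
\[
\tau\big(4TT^*-(TT^*)^2\big)-m\sum_{g\in S_m}\norm{\vphi_n(g)T-T\psi_n(g)}_2^2
\]
has a limit greater than $4-2-1=1$. For each large $n$, some value of $T$ therefore makes this expression at least $1$. Its first term is then at least $1$. That term is also at most $4$, since $4x-x^2\le4$, so the sum over $S_m$ is at most $3/m$. Now let $m$ grow slowly.
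\end{proof}

We next replace the intertwiner by one of its spectral projections.

\begin{lemma}\label{lem:corner}
After conjugating each $\psi_n$ by a unitary, there are projections $p_n\in\bM_{k_n}$, with $\tau(p_n)\ge1/8$ for large $n$, such that for all $g\in\Gamma$ the matrices
\[
[\vphi_n(g),p_n],\qquad[\psi_n(g),p_n],\qquad(\vphi_n(g)-\psi_n(g))p_n
\]
tend to $0$ in $\norm{\cdot}_2$.
\end{lemma}

\begin{proof}
Take $T_n$ from Lemma~\ref{lem:intertwiner}, with $n$ large. Write $T_n=A_nu_n$ with $A_n\ge0$ and $u_n$ unitary, and replace $\psi_n$ by $u_n\psi_nu_n^*$. Fix $g$, and abbreviate $A=A_n$, $\vphi=\vphi_n(g)$, $\psi=\psi_n(g)$. Then
\[
\tau(4A^2-A^4)\ge1,\qquad\eta\coloneqq\norm{\vphi A-A\psi}_2\to0.
\]
From $\tau(A^2)^2\le\tau(A^4)\le4\tau(A^2)$ we get $\norm{A}_2\le2$. Also $\norm{A\vphi-\psi A}_2=\eta$, because $(A\vphi-\psi A)^*=\vphi^*(A\psi-\vphi A)\psi^*$. Hence
\[
[\vphi,A^2]=(\vphi A-A\psi)A+A(\psi A-A\vphi)
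\]
has trace norm at most $4\eta k_n$. Let $p_{n,t}$ be the spectral projection of $A^2$ for $(t,\infty)$. Lemma~\ref{lem:PS} gives
\[
\norm{[\vphi,A]}_2\le2\sqrt\eta,\qquad\int_0^\infty\norm{[\vphi,p_{n,t}]}_2^2\,dt\le8\sqrt\eta.
\]
By dominated convergence, the average of $\sum_j2^{-j}\norm{[\vphi_n(g_j),p_{n,t}]}_2^2$ over $t\in[\frac1{16},\frac18]$ tends to $0$. Choose $t_n$ in this interval at which the sum is at most its average, and put $p_n=p_{n,t_n}$. Then $\norm{[\vphi_n(g),p_n]}_2\to0$ for every $g$.

Since $4A^2-A^4\le4t_n+4p_n$, we have $\tau(p_n)\ge\frac14-t_n\ge\frac18$. Since $p_n\le16A^2$,
\[
\norm{(\vphi-\psi)p_n}_2\le4\norm{(\vphi-\psi)A}_2\le4\big(\norm{[\vphi,A]}_2+\eta\big)\to0.
\]
Finally, this implies $\norm{\psi p_n\psi^*-\vphi p_n\vphi^*}_2\to0$, so $\norm{[\psi,p_n]}_2\to0$ too.
\end{proof}

\subsection{Uniqueness}

The constant $1/8$ does not depend on the pair of approximate homomorphisms, and this is enough to conclude.

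\begin{proposition}[Theorem~\ref{intro:facts}(2)]\label{prop:uniqueness}
Let $\vphi_n,\psi_n:\Gamma\to\U(k_n)$ be approximate homomorphisms with $\tau\circ\vphi_n-\tau\circ\psi_n\to0$ pointwise. Then $(\vphi_n)_n$ is close to $(u_n\psi_nu_n^*)_n$ for some $u_n\in\U(k_n)$.
\end{proposition}

\begin{proof}
Fix $m$. For two maps $\vphi,\psi:\Gamma\to\U(k)$ let
\[
\Delta(\vphi,\psi)=\min_{u\in\U(k)}\sum_{g\in S_m}\norm{\vphi(g)-u\psi(g)u^*}_2^2\le4m.
\]
Let $\beta$ be the supremum of $\limsup_n\Delta(\vphi_n,\psi_n)$ over all pairs of sequences satisfying the hypothesis, in all dimensions. It suffices to show that $\beta=0$, as we may then let $m$ grow slowly.

Take such a pair, and let $L=\limsup_n\Delta(\vphi_n,\psi_n)$. Passing to a subsequence, assume that $\Delta(\vphi_n,\psi_n)\to L$ and that the two sequences have a common character. Apply Lemma~\ref{lem:corner}; the conjugation does not change $\Delta$. Put $q_n=1-p_n$, and pass to a further subsequence so that $\tau(q_n)\to c\le7/8$.

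If $c=0$, the two sequences are close, and $L=0$. If $c>0$, apply Lemma~\ref{lem:compress} to each of them, with the projections $q_n$. We obtain approximate homomorphisms $\vphi_n',\psi_n':\Gamma\to\U(q_n\C^{k_n})$ such that
\begin{equation}\label{eq:split}
\begin{split}
\vphi_n(g)&=p_n\vphi_n(g)p_n+\vphi_n'(g)+o(1),\\
\psi_n(g)&=p_n\vphi_n(g)p_n+\psi_n'(g)+o(1)
\end{split}
\end{equation}
in the norm $\norm{\cdot}_2$ of $\bM_{k_n}$. Subtracting, taking traces and dividing by $\tau(q_n)$ shows that the pair $(\vphi_n'),(\psi_n')$ again satisfies the hypothesis. Conjugating the second line of \eqref{eq:split} by $p_n+v_n$, where $v_n\in\U(q_n\C^{k_n})$ attains $\Delta(\vphi_n',\psi_n')$, gives
\[
\Delta(\vphi_n,\psi_n)\le\tau(q_n)\,\Delta(\vphi_n',\psi_n')+o(1).
\]
In both cases $L\le\frac78\beta$. Hence $\beta\le\frac78\beta$, and so $\beta=0$.
\end{proof}

\section{The local character criterion}\label{sec:criterion}

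We now prove Theorem~\ref{intro:char}, together with its reformulation in terms of partial homomorphisms from \cite[Lemma~4.2]{FGS}.

\begin{theorem}[Theorem~\ref{intro:char}]\label{thm:char}
For a countable amenable group $\Gamma$ with a marking $\pi:\bF\to\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is locally HS-stable.
\item Every character of $\Gamma$ is the character of a partial homomorphism.
\item For every character $\chi$ of $\Gamma$ there are marked groups $\pi_n:\bF\to\Lambda_n$ converging to $\pi$ and representations $\theta_n:\Lambda_n\to\U(k_n)$ with $\tau\circ\theta_n\circ\pi_n\to\chi\circ\pi$ pointwise.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. By Proposition~\ref{prop:existence}, a given character belongs to an approximate homomorphism. A partial homomorphism close to it has the same character.

$(2)\Rightarrow(1)$. Let $\vphi_n:\Gamma\to\U(k_n)$ be an approximate homomorphism. We first show that some subsequence is close to a partial homomorphism. If $k_n$ takes some value infinitely often, then by compactness a subsequence converges pointwise to a homomorphism, and we are done. Otherwise $k_n\to\infty$, and after passing to a subsequence $(\vphi_n)_n$ has a character $\chi$. Let $\rho_j:\Gamma\to\U(l_j)$ be a partial homomorphism with character $\chi$, and let $j(n)\to\infty$ so slowly that $l_{j(n)}/k_n\to0$. Define $\psi_n:\Gamma\to\U(k_n)$ as the direct sum of $\lfloor k_n/l_{j(n)}\rfloor$ copies of $\rho_{j(n)}$ and a trivial representation of dimension less than $l_{j(n)}$. This is a partial homomorphism with character $\chi$. By Proposition~\ref{prop:uniqueness}, $(\vphi_n)_n$ is close to a partial homomorphism of the form $(u_n\psi_nu_n^*)_n$.

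We return to the full sequence. Let $\eps_{n,m}$ be the infimum of $\max_{g\in S_m}\norm{\vphi_n(g)-\psi(g)}_2$ over all maps $\psi:\Gamma\to\U(k_n)$ with $\psi(gh)=\psi(g)\psi(h)$ for $g,h\in S_m$. The previous paragraph applies to every subsequence of $(\vphi_n)_n$, so $\eps_{n,m}\to0$ for each $m$. Letting $m$ grow slowly, we get $\eps_{n,m(n)}<1/m(n)$ for large $n$. Maps witnessing these inequalities form a partial homomorphism close to $(\vphi_n)_n$.

$(2)\Rightarrow(3)$. Let $\rho_n:\Gamma\to\U(k_n)$ be a partial homomorphism with character $\chi$. Let $f_n:\bF\to\U(k_n)$ be the homomorphism that agrees with $\rho_n\circ\pi$ on a free basis. By induction on word length, each $w\in\bF$ satisfies $f_n(w)=\rho_n(\pi(w))$ for large $n$. So the marked groups $\Lambda_n=\bF/(\ker\pi\cap\ker f_n)$ converge to $\Gamma$, and the representations $\theta_n$ induced by $f_n$ are as required.

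$(3)\Rightarrow(2)$. Choose a set-theoretic section $s:\Gamma\to\bF$ of $\pi$. For $g,h\in\Gamma$, the word $s(g)s(h)s(gh)^{-1}$ lies in $\ker\pi$, hence in $\ker\pi_n$ for large $n$. Thus $(\theta_n\circ\pi_n\circ s)_n$ is a partial homomorphism, and it has character $\chi$.
\end{proof}

\begin{remark}
The proof of $(1)\Leftrightarrow(2)$ works equally well with sequences of homomorphisms in place of partial homomorphisms, the infimum $\eps_{n,m}$ now being taken over homomorphisms. This gives an elementary proof of the Hadwin--Shulman criterion \cite[Theorem~4]{HS} for countable amenable groups.
\end{remark}

\end{document}
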